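\documentclass{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\ts}{\mathbf{t}}

\title{Global stability of ODE-type blow-up surfaces for finite energy solutions of focusing nonlinear wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the focusing power nonlinear wave equation, in every dimension $n$ and for every power $p>1$, we find an open set of smooth, exponentially decaying data for which the \emph{entire} future boundary of the maximal development is a smooth spacelike hypersurface of ODE type blow-up. No symmetry is assumed, and the hypersurface depends continuously on the data, uniformly up to infinity. This makes the local stability theorem of Kadar and Li global and proves their conjecture on finite energy solutions. Scattering data may be prescribed on an arbitrarily large part of the singularity. For odd $p$, we show that an open set of compactly supported data with this behaviour exists if and only if $(n-1)(p-1)>2$.
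\end{abstract}

\tableofcontents

\section{Introduction}

We study the equation
\begin{equation}\label{eq:main}
\partial_t^2\phi-\Delta\phi=|\phi|^{p-1}\phi,\qquad (t,x)\in\R^{1+n},\quad n\ge1,\quad p>1,
\end{equation}
whose simplest singular solution is
\[
\phi_{\mathrm{model}}=c_p(-t)^{-\alpha},\qquad \alpha=\frac{2}{p-1},\quad c_p^{p-1}=\alpha(\alpha+1).
\]
Kadar and Li \cite{KL} developed a local theory of singularities of this type. They construct a solution blowing up on a given compact piece of a spacelike graph $\{t=f(x)\}$, with a free scattering datum $\psi$, and they prove that such a piece is stable (see Theorem~\ref{thm:KL}). We call the points of such a piece \emph{ODE points}.

A compact piece is never the whole singularity, since a solution that blows up somewhere has an entire Lipschitz graph as its future boundary. We say that smooth data on $\{t=0\}$ have \emph{global ODE blow-up} if there is a smooth solution on $\{0\le t<f(x)\}$, where $f\in C^\infty(\R^n)$ is positive, $|\nabla f|<1$, and every point of the graph of $f$ is an ODE point. Conjecture 1.10 of \cite{KL} asserts that some smooth data in $H^1\times L^2$ have this property. We prove this for all $n$ and $p$, together with the corresponding stability statement.

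\begin{theorem}[Rough version of Theorem~\ref{thm:precise}]\label{thm:rough}
Let $n\ge1$ and $p>1$. There is a nonempty set of smooth, exponentially decaying data, open in a weighted $C^K$ norm, all of which have global ODE blow-up. On this set the map from the data to $f$ is H\"older continuous for the distance $\sup_{\R^n}|f-\tilde f|$.
\end{theorem}

The data in this theorem have a positive tail. Whether the tail is needed depends on
\[
m=\tfrac12(n-1)(p-1).
\]

\begin{theorem}\label{thm:compact}
Let $\mathcal G\subset C_c^\infty(\R^n)\times C_c^\infty(\R^n)$ be the set of compactly supported data with global ODE blow-up.
\begin{enumerate}
\item[(a)] If $m>1$ and $p$ is an odd integer, then $\mathcal G$ has nonempty interior.
\item[(b)] If $m\le1$, then $\mathcal G$ has empty interior.
\end{enumerate}
\end{theorem}

The parity assumption in (a) makes the nonlinearity smooth at $\phi=0$.

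\subsection{Background on focusing semilinear waves}

Local constructions with a prescribed blow-up surface are due to Kichenassamy \cite{Kic}, Killip and Visan \cite{KV}, and Cazenave, Martel and Zhao \cite{CMZ}. Stability in a backward cone was proved by Donninger and Sch\"orkhuber \cite{DS} and by Merle and Zaag \cite{MZ15}, and for all $n,p$ by Ostermann \cite{Ost}. Stability of a smooth piece of the surface is obtained in \cite{Kic} for the cubic equation and in \cite{KL} in general. None of these results controls the surface at infinity for decaying data.

Less is known about the whole surface. For $n\le3$, Caffarelli and Friedman \cite{CF} prove that it is $C^1$ and spacelike under sign conditions on the data, using the positivity of the fundamental solution. For $n=1$, nonnegative solutions have no characteristic points \cite{MZ12}, and with \cite[Corollary 1.9]{KL} this gives examples for the conjecture in that dimension. Radial solutions with subconformal $p$ are studied away from the origin in \cite{MZ11}. For the conformal power and $n\ge3$, a multiple of $(1+|x|^2-t^2)^{-(n-1)/2}$ is an explicit example, and Duyckaerts and Negro \cite{DN} describe a two-parameter family for $n=p=3$. We know of no earlier proof of the conjecture for general $n,p$, nor of a stability theorem for an entire smooth blow-up surface of a finite energy solution when $n\ge2$.

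\subsection{Ideas of the proof}

\paragraph{Ansatz:} Far from the origin, $\Phi=r^{(n-1)/2}\phi$ approximately solves $\partial_u\partial_v\Phi=v^{-m}\Phi^p$ in null coordinates. With $d\V=v^{-m}dv$ this becomes $\partial_u\partial_\V\Phi=\Phi^p$, which has a self-similar solution with an exponential tail. We attach this solution to $\phi_{\mathrm{model}}$ at a large radius. An energy estimate then controls all nearby solutions, up to a small fixed distance from the singularity in the natural units.

\paragraph{Null infinity:} The local theory does not cover the remaining layer uniformly. If $m>1$, the range of $\V$ is finite and the singularity meets null infinity at a corner. A layer of fixed width near this corner contains infinitely many scales of $r$. We use exact plane wave coordinates, in which \eqref{eq:main} reads
\[
\partial_s\partial_Vw=b(V)\Delta_yw+w^p .
\]
The function $c_p(s+V)^{-\alpha}$ solves this for every $b$. Our main estimate is that it is stable \emph{uniformly} over a class of coefficients $b$, which includes the unbounded ones that occur at null infinity.

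\paragraph{Iteration:} We prove this by an improvement of flatness argument in the manner of De Giorgi, correcting at each scale by translations, boosts and null rotations. The linear gain comes from the classical Riemann function of the Euler--Poisson--Darboux equation and an inequality of Doeblin--Fortet type. As in \cite{KL}, it matters that the loss in the energy estimate does not depend on the number of derivatives. After enough steps the local theorem of \cite{KL} applies and gives smoothness.

\subsection{Precise statements}

Let $Z$ range over the vector fields $\partial_i$ and $O_{ij}=x^i\partial_j-x^j\partial_i$, and set
\[
|(g_0,g_1)|_K(x)=\sum_{|\beta|\le K}\big(|Z^\beta g_0(x)|+|Z^\beta g_1(x)|\big).
\]

\begin{theorem}\label{thm:precise}
There are $K\in\mathbb N$ and $\epsilon,c_1,c_2,C>0$, depending only on $n,p$, such that the following holds. For every $L>0$ there are smooth radial data $(\phi_0^*,\phi_1^*)$, equal to $(c_p,\alpha c_p)$ on the ball $\BB_L$, with $\phi_0^*>0$ and $|(\phi_0^*,\phi_1^*)|_K$ exponentially decaying, such that all smooth data satisfying
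\begin{equation}\label{eq:hyp}
|(\phi_0-\phi_0^*,\phi_1-\phi_1^*)|_K\le\epsilon\,\phi_0^*\quad\text{on }\R^n
\end{equation}
have global ODE blow-up. As $|x|\to\infty$,
\begin{equation}\label{eq:asymp}
f(x)=|x|+O(1)-
\begin{cases}0&\text{if }m>1,\\ c_1\log\log|x|&\text{if }m=1,\\ c_1(1-m)\log|x|&\text{if }m<1.\end{cases}
\end{equation}
If two such data differ by at most $\epsilon'\phi_0^*$ in $|\cdot|_K$, then $\sup_{\R^n}|f-\tilde f|\le C(\epsilon')^{c_2}$.
\end{theorem}

The scattering construction of \cite{KL} can also be completed globally.

\begin{cor}\label{cor:scat}
Let $f_0,\psi_0\in C_c^\infty(\R^n)$ with $|\nabla f_0|<1/10$, and let $L>0$. There are a smooth spacelike Cauchy hypersurface, flat outside a compact set, and smooth exponentially decaying data on it, with the following property. The future boundary of their development is an entire smooth spacelike graph of ODE points, and its scattering data over $\BB_L$ are $(f_0,\psi_0)$.
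\end{cor}

\subsection{Outlook and overview}

We do not optimise $K$, and we do not classify the entire surfaces that arise from finite energy data. Section~\ref{sec:setup} recalls the local theory and introduces null frames. Section~\ref{sec:uniform} proves the uniform stability estimate. Theorem~\ref{thm:precise} is proved in Section~\ref{sec:global}, and the remaining results in Section~\ref{sec:further}.

\section{Geometric and analytic setup}\label{sec:setup}

\subsection{Maximal developments and the local theory}

In Sections~\ref{sec:uniform} and \ref{sec:global}, a solution is smooth, and it is also positive unless $p$ is an odd integer. Its maximal development $\D$ is the union of the open backward cones on which it exists. Thus $\D$ is the region below the graph of a function $f$, which is $1$-Lipschitz or identically infinite. We use the standard continuation argument: on a compact domain of dependence, a solution stays smooth as long as it stays in a compact subset of $(0,\infty)$ (of $\R$ if $p$ is odd). If the initial surface of such a domain lies in $\D$, so does its interior.

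\begin{definition}
A point of $\partial\D$ is an \emph{ODE point} if near it, in some inertial coordinates, $\partial\D$ is a smooth spacelike graph $\{t=f(x)\}$ and $\pm\phi$ is a singular solution with smooth scattering data $(f,\psi)$ in the sense of \cite[Definition 2.1]{KL}. With $\ts=f(x)-t$, this means an expansion
\[
\pm\phi=\sum_{0\le j<2\alpha+2}a_j(x)\ts^{j-\alpha}+\big(a_{\log}(x)\log\ts+\psi(x)\big)\ts^{\alpha+2}+o(\ts^{\alpha+2}),\qquad a_0=c_p(1-|\nabla f|^2)^{\frac1{p-1}},
\]
which may be differentiated with $\ts\partial_t$ and with tangential vector fields.
\end{definition}

The following is the smooth case of \cite[Theorems 1.4 and 1.5]{KL}, after time reversal and scaling. Apart from standard facts, it is the only result we quote.

\begin{theorem}[Kadar--Li]\label{thm:KL}
\begin{enumerate}
\item[(a)] Let $f,\psi$ be smooth with $|\nabla f|<1/10$. Over any ball, there is a smooth positive solution in a past neighbourhood of the graph of $f$ with scattering data $(f,\psi)$. It is unique near each point of the graph.
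\item[(b)] There are $k_0\in\mathbb N$ and $\epsilon_0>0$ such that smooth data on $\{-1\}\times\overline{\BB}_6$ within $\epsilon_0$ of $(c_p,\alpha c_p)$ in $C^{k_0}$ launch a smooth positive solution on $\{-1\le t<f(x),\ |x|<3(1-t)\}$. All points of the graph of $f$ in this cone are ODE points. The map from the data to $f$ is Lipschitz from $C^{k_0}$ to $C^1$.
\end{enumerate}
\end{theorem}

\subsection{Null frames}

Set $\theta=1$ if $m\le2$ and $\theta=1/(m-1)$ if $m>2$.

\begin{definition}
A \emph{frame} is a chart $(s,V,y)\in\R\times I\times\R^{n-1}$ on part of Minkowski space, with $I=[-4,4]\cap(-a,\infty)$ for some $a\in(0,\infty]$, which has the following properties. The functions $s,V$ decrease towards the future. For smooth positive functions $\Lambda,b$ on $I$, the Minkowski metric is
\[
\eta=\Lambda(V)\big(-4\,ds\,dV+b(V)^{-1}|dy|^2\big),
\]
and in terms of $w=\Lambda^{\alpha/2}\phi$ the equation \eqref{eq:main} is
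\begin{equation}\label{eq:frame}
\partial_s\partial_Vw=b(V)\Delta_yw+w^p .
\end{equation}
Finally,
\begin{equation}\label{eq:adm}
\int_{I\cap[-r,r]}b\,dV\le(r/4)^\theta\qquad\text{for }0<r\le4 .
\end{equation}
\end{definition}

The endpoint $V=-a$ will represent null infinity. All sets below are intersected with $\{V>-a\}$, and no constant depends on $a$ or $b$. If $n=1$, the variable $y$ is absent. Put
\[
T=s+V,\qquad X(V)=\int_0^Vb,\qquad w_*=c_pT^{-\alpha}.
\]
Then $|X|\le1$ and $w_*$ solves \eqref{eq:frame}.

Let $0<\lambda\le1/2$, let $\sigma,\mu\in\R$ and $\zeta\in\R^{n-1}$ be small, and let $\ell^2=\lambda^{1+\theta}e^{(1-\theta)\mu}$. Define
\begin{equation}\label{eq:Psi}
\Psi(s,V,y)=\big(\sigma+\lambda e^\mu s+\ell\,\zeta\cdot y+|\zeta|^2X(V'),\ V',\ \ell y+2\zeta X(V')\big),\qquad V'=\lambda e^{-\mu}V .
\end{equation}
This map composes a scaling, a translation and a null rotation. A direct computation shows that it defines a new frame, with
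\[
w'=\lambda^\alpha w\circ\Psi,\qquad \Lambda'(V)=\lambda^2\Lambda(V'),\qquad b'(V)=\lambda^2\ell^{-2}b(V').
\]
The choice of $\ell$ preserves \eqref{eq:adm}. The null line $\{V=0,y=0\}$ is the same in both frames. When $\sigma,\mu,\zeta$ vanish we write $S_\lambda h=\lambda^\alpha h\circ\Psi$.

We use the regions
\begin{gather*}
Q=\{1\le T\le2,\ |V|\le4,\ |y|\le8\},\qquad Q^+=\{\tfrac12\le T\le3,\ |V|\le5,\ |y|\le9\},\\
\Omega_\tau=\{\tau\le T\le2,\ s\ge-1,\ V\ge-1,\ |y|\le3+s+X(V)\},\qquad 0<\tau\le1 .
\end{gather*}
(The box $Q^+$ is used only after rescaling, so the chart covers it.) The functions $s$, $V$ and $s+X-|y|$ do not increase along future causal curves. Hence $\Omega_\tau$ lies in the domain of dependence of $\Omega_1\subset Q$. It contains $\{\tau\le T\le2,\ |V|\le1,\ |y|\le1\}$.

For a region $U$ with slices $U_V$ at constant $V$, and with $\partial=(\partial_s,\partial_y)$, define
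\[
\|h\|_{0,U}^2=\sup_V\int_{U_V}(h^2+h_s^2)\,ds\,dy+\int_Ub\,|\nabla_yh|^2\,ds\,dV\,dy,\qquad \|h\|_{j,U}=\sum_{|\beta|\le j}\|\partial^\beta h\|_{0,U},
\]
and $[G]_{j,\tau}=\sup_V\|G\|_{H^j((\Omega_\tau)_V)}$. These norms contain no $V$-derivative. For $V\le2$ the slices of $\Omega_\tau$ are truncated cones with height and radii between $1$ and $7$, so Sobolev and product estimates hold on them uniformly. For $V>2$ the slices lie in $Q$.

\section{Uniform stability in null frames}\label{sec:uniform}

The linearisation of \eqref{eq:frame} at $w_*$ is
\[
\LL=\partial_s\partial_V-b\Delta_y-\gamma T^{-2},\qquad \gamma=\nu(\nu+1),\quad \nu=\alpha+1 .
\]
Fix $q=\lceil\gamma\rceil+2$, $k=2n+4q+2k_0+2$ and $\iota=\frac12\min(\theta,\alpha)$.

\begin{prop}\label{prop:uniform}
There are $\epsilon_1,c,C>0$, depending only on $n,p$, with the following property. If in some frame $Q\subset\D$ and $\|w-w_*\|_{k,Q}\le\epsilon_1$, then the null line $\{V=0,y=0\}$ contains an ODE point with $|s|\le2$. For two such solutions in the same frame, the values of $s$ at these points differ by at most $C\|w-\tilde w\|_{k,Q}^c$.
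\end{prop}

\subsection{Energy estimates}

\begin{lemma}\label{lem:energy}
If $\LL h=G$ in $\Omega_\tau$, then for $0\le j\le k$,
\[
\|h\|_{j,\Omega_\tau}\le C\tau^{-q}\big(\|h\|_{j,Q}+[G]_{j,\tau}\big)+C_\tau\big(\|h\|_{j-1,Q}+[G]_{j-1,\tau}\big).
\]
The last term is absent when $j=0$.
\end{lemma}

\begin{proof}
Let $j=0$. The current $J=(J^s,J^V,J^y)=(b|\nabla_yh|^2,\ h_s^2,\ -2bh_s\nabla_yh)$ satisfies
\[
\operatorname{div}J=2h_s(\gamma T^{-2}h+G),\qquad J(T)=h_s^2+b|\nabla_yh|^2 .
\]
Moreover $J(\Theta)\ge0$ for $\Theta=s,V,T$ and $s+X-|y|$. Let $\chi(T)$ equal $1$ for $T\le1$ and vanish near $T=2$. Integrate $\operatorname{div}(T^{2q}\chi J)$ over $\Omega_\tau\cap\{V\ge V_0\}$. All boundary terms have a good sign, and the errors in $\{T\ge1\}$ are bounded by the data and $G$. We obtain
\[
\int_{V=V_0}T^{2q}h_s^2+2q\int T^{2q-1}J(T)\le C\big(\|h\|_{0,Q}+[G]_{0,\tau}\big)^2+\int\Big((\gamma+1)T^{2q-1}h_s^2+\gamma T^{2q-3}h^2\Big),
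\]
with all integrals restricted to $T\le1$. On each segment on which $V,y$ are constant, integration of $\partial_s(T^{2q-2}h^2)$ gives
\[
(2q-3)\int T^{2q-3}h^2\,ds\le h^2|_{T=1}+\int T^{2q-1}h_s^2\,ds .
\]
The trace is controlled by the norm on $Q$. Since $2q\ge2\gamma+4$, the last integral in the energy inequality can be absorbed. Integrating $h_s$ in $s$ then bounds $h$ in $L^2$ on each slice. For $j\ge1$ we commute with $\partial^\beta$. The only commutator is with $T^{-2}$ and has order at most $j-1$, so the claim follows by induction.
\end{proof}

\subsection{Linear decay modulo symmetries}

We call \emph{modes} the solutions of $\LL M=0$ of the form
\begin{equation}\label{eq:mode}
M=\alpha c_p\big(\sigma+\mu(s-V)+\zeta\cdot y\big)T^{-\alpha-1}.
\end{equation}

\begin{lemma}\label{lem:linear}
There are $\delta_0\in(0,1/100)$ and $C$ such that the following holds for every $\lambda=\delta_0^j$, $j\ge1$. If $\LL h=G$ in $\Omega_{\lambda/2}$ and $\|h\|_{k,Q}+[G]_{k,\lambda/2}\le1$, then there is a mode $M$ with $|\sigma|+|\mu|+|\zeta|\le C$ and
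\[
\|S_\lambda(h-M)\|_{k,Q^+}\le C\lambda^\iota .
\]
\end{lemma}

\begin{proof}
\emph{Step 1 (The Riemann function).} Consider points $(s,V)$ and $(s',V')$ with $T\le T'$, $|V|\le4T$ and $|V'|\le4T'$. Let $P_\nu$ be the Legendre function, and put
\[
Y=1+\frac{2(s'-s)(V'-V)}{TT'},\qquad \mathcal K=P_\nu(Y)\,\mathbf 1_{\{s'\ge s,\ V'\ge V\}} .
\]
We have $Y_{s'}Y_{V'}=(Y^2-1)/T'^2$ and $Y_{s'V'}=2Y/T'^2$. By Legendre's equation, $\mathcal K$ is therefore the Riemann function of $\partial_s\partial_V-\gamma T^{-2}$.

Laplace's integral for $P_\nu$ gives $P_\nu(Y)=c_\nu Y^\nu(1+O(Y^{-2}))$ for $Y\ge1$. Where the indicator vanishes we have $Y\le1$. Hence $\mathcal K=c_\nu Y_+^\nu+O\big(1+(T'/T)^{\nu-2}\big)$. Also,
\[
\frac{T}{T'}\,Y=\frac{2s'V'}{T'^2}+\frac{T}{T'}\cdot\frac{s-V}{T}\cdot\frac{s'-V'}{T'}+O\Big(\frac{T^2}{T'^2}\Big).
\]
The function $Y\mapsto Y_+^\nu$ is locally $C^{1,\min(1,\alpha)}$, so Taylor's formula yields
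\begin{equation}\label{eq:kernel}
\mathcal K=\Big(\frac{T'}{T}\Big)^{\nu}\mathcal K_0(s',V')+\Big(\frac{T'}{T}\Big)^{\alpha}\frac{s-V}{T}\,\mathcal K_1(s',V')+O\Big(\Big(\frac{T'}{T}\Big)^{\alpha-\iota}\Big),
\end{equation}
with $\mathcal K_0,\mathcal K_1$ bounded.

\emph{Step 2 (Pointwise estimates).} Apply the case $j=0$ of Lemma~\ref{lem:energy} to the $y$-derivatives of $h$. By Sobolev embedding,
\begin{equation}\label{eq:crude}
|\partial_y^\beta h|\le CT^{-q}\quad\text{on }\Omega_{\lambda/2}\cap\{T\le1,\ |y|\le1\},\qquad|\beta|\le k-n .
\end{equation}
Let $\Gamma=\Omega_{\lambda/2}\cap\{y=0,\ T\le1,\ |V|\le4T\}$. It contains the past triangle, up to $T=1$, of each of its points. Write $h_\beta=\partial_y^\beta h|_{y=0}$, and let $g_\beta(V)$ be the value of $h_\beta$ on $T=1$. For $|\beta|\le k-n-2$, Riemann's formula for $h_\beta-g_\beta$, which vanishes on $T=1$, reads
\begin{gather*}
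h_\beta=g_\beta+\int_{\Gamma\cap\{T'\ge T\}}\mathcal K\,d\mathfrak m_\beta,\\
d\mathfrak m_\beta=\Big(b\sum_ih_{\beta+2e_i}+\gamma T^{-2}g_\beta+\partial_y^\beta G\Big)ds\,dV-\partial_sh_\beta\,dV\big|_{T=1}.
\end{gather*}
Here $g_\beta$, $\partial_y^\beta G$ and $\partial_sh_\beta|_{T=1}$ are bounded. If $|h_{\beta+2e_i}|\le CT^{-l}$ on $\Gamma$ for all $i$, then \eqref{eq:adm} gives
\begin{equation}\label{eq:mass}
|\mathfrak m_\beta|(\{\tau\le T\le2\tau\})\le C(1+\tau^{1+\theta-l}).
\end{equation}
Since $|\mathcal K|\le C(T'/T)^\nu$, a dyadic sum shows that $|h_\beta|\le CT^{-\max(l-1,\nu)}$. Starting from \eqref{eq:crude} and repeating this $q$ times, we find
\[
|h_\beta|\le CT^{-\nu}\quad\text{on }\Gamma,\qquad|\beta|\le2q .
\]

For $|\beta|\le1$ we can now take $l=\nu$, so the right side of \eqref{eq:mass} is at most $C\tau^{2\iota-\alpha}$. Insert \eqref{eq:kernel}, and extend the integrals of its first two terms to all of $\Gamma$. This extension costs $O(T^{2\iota-\alpha})$, and the remainder in \eqref{eq:kernel} contributes $O(T^{\iota-\alpha})$. Thus, with bounded constants $a_\beta,a_\beta'$,
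\[
h_\beta=\big(a_\beta+a'_\beta(s-V)\big)T^{-\nu}+O(T^{\iota-\alpha}),\qquad|\beta|\le1 .
\]
Let $M=\big(a_0+a_0'(s-V)+\sum_ia_{e_i}y_i\big)T^{-\nu}$. Take $\tau=\delta_0^i$ with $1\le i\le j$, and Taylor expand $h$ in $y$ on the set $\{\tau\le T\le2\tau,\ |V|\le4\tau,\ |y|\le8\tau^{(1+\theta)/2}\}$. The terms $a'_{e_i}y_i(s-V)T^{-\nu}$ are $O(\tau^{1/2-\alpha})$. The terms of order $2\le|\beta|<2q$ are $O(\tau^{1+\theta-\nu})=O(\tau^{\theta-\alpha})$. By \eqref{eq:crude}, the remainder of order $2q$ is $O(1)$. Therefore
\begin{equation}\label{eq:low}
\|S_\tau(h-M)\|_{L^\infty(Q)}\le C\tau^\iota .
\end{equation}

\emph{Step 3 (Recovering the top order).} Let $\LL F=H$ in any frame, and let $\delta_0$ be small. Under $S_{\delta_0}$, each derivative $\partial$ gains at least $\delta_0^{1/2}$, and the volume element costs at most $\delta_0^{-n/2}$ in the norm. Lemma~\ref{lem:energy} gives
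\[
\|S_{\delta_0}F\|_{k,Q^+}\le C\delta_0^{(k-n)/2-q}\|F\|_{k,Q}+C_{\delta_0}\big(\|F\|_{k-1,Q}+[H]_{k,\delta_0/2}\big).
\]
The exponent is at least $2$. Fix $\delta_0$ so that the first coefficient is at most $\delta_0/4$. Interpolation on the slices of $Q$ then gives
\begin{equation}\label{eq:DF}
\|S_{\delta_0}F\|_{k,Q^+}\le\tfrac12\delta_0\|F\|_{k,Q}+C\big(\|F\|_{L^\infty(Q)}+[H]_{k,\delta_0/2}\big).
\end{equation}
Apply this to $F=S_\tau(h-M)$ with $\tau=\delta_0^i$, $1\le i<j$. Its source is $H=\tau^2S_\tau G$, and $[H]_{k,\delta_0/2}\le C\tau^2$. Indeed, derivatives of $G$ of order at most $k-n$ are bounded, while higher ones gain at least $\tau^{(k-n)/2}\le\tau^{n/2}$. By \eqref{eq:low} and \eqref{eq:DF}, the numbers $x_i=\|S_{\delta_0^i}(h-M)\|_{k,Q^+}$ satisfy $x_1\le C$ and $x_{i+1}\le\frac12\delta_0x_i+C\delta_0^{i\iota}$. Since $\iota<1$, this gives $x_j\le C\delta_0^{j\iota}$.
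\end{proof}

\subsection{The nonlinear iteration}

\begin{proof}[Proof of Proposition~\ref{prop:uniform}]
\emph{Step 1 (One scale).} Let $h=w-w_*$ and $\epsilon=\|h\|_{k,Q}$. Then
\[
\LL h=\mathcal N:=(w_*+h)^p-w_*^p-pw_*^{p-1}h .
\]
Let $\lambda$ be a power of $\delta_0$, to be chosen. While $h$ is small, $\mathcal N$ is quadratic in $H^k$ of each slice. If $\epsilon$ is small in terms of $\lambda$, Lemma~\ref{lem:energy} and a continuity argument in $\tau$ show that $w$ exists on $\Omega_{\lambda/2}$, with
\[
\|h\|_{k,\Omega_{\lambda/2}}\le C_\lambda\epsilon,\qquad[\mathcal N]_{k,\lambda/2}\le C_\lambda\epsilon^2\le\epsilon .
\]
Here we first work on the compact sets $\{V\ge-a'\}$ with $a'<a$, and then let $a'\to a$.

Lemma~\ref{lem:linear} provides a mode \eqref{eq:mode}, with coefficients $O(\epsilon)$, such that $\|S_\lambda(h-M)\|_{k,Q^+}\le C\lambda^\iota\epsilon$. Use the same $\sigma,\mu,\zeta$ in \eqref{eq:Psi}. With all derivatives $\partial$, we have
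\[
T\circ\Psi=\lambda T+\sigma+\lambda\mu(s-V)+\lambda^{(1+\theta)/2}\zeta\cdot y+O_\lambda(\epsilon^2),
\]
and hence $\lambda^\alpha(w_*+M)\circ\Psi=w_*+O_\lambda(\epsilon^2)$. The map $\Psi$ is affine on each slice, maps slices to slices, and differs from the pure scaling by $O(\epsilon)$. So in the new frame,
\[
\|w'-w_*\|_{k,Q}\le C\lambda^\iota\epsilon+C_\lambda\epsilon^2 .
\]
Choose $\lambda$ and then $\epsilon_1$ so that this is at most $\epsilon/2$. Iterating, we obtain frames in which $Q\subset\D$ and $h_j=w_j-w_*$ satisfies $\|h_j\|_{k,Q}\le2^{-j}\epsilon_1$.

\emph{Step 2 (Transversal derivatives).} The frames shrink geometrically in $V$ towards $V=0$, which is an interior point of the original interval $I$. Hence $I=[-4,4]$ for large $j$, and
\[
b_j/b_j(0)\to1,\qquad\Lambda_j/\Lambda_j(0)\to1\qquad\text{in }C^\infty .
\]
By \eqref{eq:adm}, $b_j(0)\le1$ for large $j$. It follows that the maps $\Psi_j$ converge in $C^\infty$ to the pure scaling.

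Let $U=\{\lambda/2\le T\le2,\ |V|\le1/2,\ |y|\le1\}$. We claim that $\partial_V^i\partial^\beta h_j\to0$ uniformly on $Q\cup U$ whenever $2i+|\beta|\le k-n$. For $i=0$ this is Sobolev embedding. Suppose that it holds for fewer than $i$ derivatives in $V$, and let
\[
N_j=\max_{|\beta|\le k-n-2i}\ \sup_Q|\partial_V^i\partial^\beta h_j| .
\]
This is finite for large $j$, because $Q$ is then a compact subset of $\D$. By \eqref{eq:frame} and the induction hypothesis, $\partial_s\partial_V^i\partial^\beta h_j\to0$ on $U$. Integrating in $s$ from $Q$ gives $|\partial_V^i\partial^\beta h_j|\le N_j+o(1)$ on $U$. Now $h_{j+1}=\lambda^\alpha h_j\circ\Psi_j+o(1)$ in $C^\infty$, and $\Psi_j(Q)\subset U$. The chain rule gives
\[
N_{j+1}\le(\lambda^\alpha+o(1))N_j+o(1).
\]
Thus $N_j\to0$, which proves the claim. In particular $w_j\to w_*$ in $C^{k_0+1}(Q)$.

\emph{Step 3 (The ODE point).} Set $\hat t=-T$ and $\hat x=(V-s,\ y/\sqrt{b_j(0)})$. The disc $\{\hat t=-1.1,\ |\hat x|\le6.6\}$ has a fixed neighbourhood contained in $Q$. On it, the flat metrics $\eta/\Lambda_j(0)$ converge in $C^\infty$ to $-d\hat t^2+|d\hat x|^2$. They therefore have inertial coordinates converging to $(\hat t,\hat x)$. The corresponding solutions $\Lambda_j(0)^{\alpha/2}\phi$ converge to $\phi_{\mathrm{model}}$ in $C^{k_0+1}$.

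For large $j$, Theorem~\ref{thm:KL}(b) applies after a dilation by $1.1$. It gives a surface of ODE points which is $C^1$-close to $\{\hat t=0\}$ near the origin. The line $\{V=0,y=0\}$ crosses this surface at $s=o(1)$. On this line each $\Psi_j$ acts as $s\mapsto\sigma+\lambda e^\mu s$ and maps $[-2,2]$ into itself. So $|s|\le2$ in the original frame.

\emph{Step 4 (Differences).} Apply to $\tilde w$ the changes of frame constructed for $w$. Lemma~\ref{lem:energy}, applied to the difference, gives $\|w_j-\tilde w_j\|_{k,Q}\le C_1^j\|w-\tilde w\|_{k,Q}$ as long as the right side is at most $\epsilon_1/2$. For such $j\ge1$, Steps 1--3 apply to both solutions in the $j$th frame. Both ODE points then lie in $|s|\le2$ in that frame, so their original values of $s$ differ by at most $4(2\lambda)^j$. Taking $j$ maximal gives the H\"older bound.
\end{proof}

\section{Global stability: Proof of Theorem~\ref{thm:precise}}\label{sec:global}

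\subsection{The singular ansatz}

\begin{lemma}\label{lem:W}
The problem $(p-1)zW''+pW'=W^p$, $W(0)=1$, has a smooth increasing solution on an interval $[0,z_*)$ with $z_*<\infty$. As $\lambda\to0$,
\[
\lambda^\alpha\big((p-1)z_*\big)^{\alpha/2}\,W\big(z_*(1-(p-1)\lambda T)\big)\to c_pT^{-\alpha}\quad\text{in }C^\infty_{\mathrm{loc}}(T>0).
\]
\end{lemma}

\begin{proof}
With $z=(p-1)\varrho^2/4$ the equation becomes $W_{\varrho\varrho}+(\alpha+1)\varrho^{-1}W_\varrho=W^p$. Its regular solution is smooth, even in $\varrho$, and increasing for $\varrho>0$. Integration gives $W_\varrho\le\varrho W^p/(\alpha+2)$, so
\[
W^p/(\alpha+2)\le W_{\varrho\varrho}\le W^p .
\]
The lower bound forces blow-up at a finite $\varrho_*$. The upper bound gives $W_\varrho=O(W^{(p+1)/2})=o(W^p)$. Hence $W_{\varrho\varrho}\sim W^p$, and two integrations give $W\sim c_p(\varrho_*-\varrho)^{-\alpha}$ with the corresponding asymptotics for $W_\varrho$. Higher derivatives follow from the equation.
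\end{proof}

The function $\Phi_\flat(u,\V)=e^uW(\V e^{(p-1)u})$ solves $\partial_u\partial_\V\Phi=\Phi^p$. Suppose that $\V_1e^{(p-1)u_1}=z_*$, and put $\kappa=(p-1)\V_1\lambda$. By Lemma~\ref{lem:W},
\begin{equation}\label{eq:zoom}
(\lambda\kappa)^{\alpha/2}\,\Phi_\flat(u_1-\lambda s,\ \V_1-\kappa V)\to w_*\quad\text{in }C^\infty_{\mathrm{loc}}(T>0)\text{ as }\lambda\to0 .
\end{equation}
The left side does not depend on $\V_1$.

Let $R$ be large, let $d=(n-1)/2$, and write $x=r\omega$. Define
\[
u=\frac{t-r+R}2,\qquad v=\frac{t+r-R}2,\qquad\V(v)=\int_0^v\Big(1+\frac{v'}R\Big)^{-m}dv',\qquad z=\V(v)e^{(p-1)u}.
\]
In terms of $\Phi=(r/R)^d\phi$, the equation \eqref{eq:main} is
\begin{equation}\label{eq:polar}
\partial_u\partial_v\Phi-r^{-2}\Delta_\omega\Phi+d(d-1)r^{-2}\Phi=(R/r)^m|\Phi|^{p-1}\Phi .
\end{equation}
Our ansatz is $\Phi_a=e^uW(z)$, which solves $\partial_u\partial_v\Phi_a=\V'\Phi_a^p$.

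On the curve $ve^{(p-1)u}=z_*$, the time $t=u+v$ is smallest at the point $(u_0,v_0)$ with $v_0=1/(p-1)$. For a small $\delta>0$ put
\[
t_*=u_0+v_0,\qquad t_0=t_*-\delta,\qquad r_0=R+v_0-u_0 .
\]
Let $\chi$ be a smooth cutoff with values in $[0,1]$, equal to $1$ on $[0,\infty)$ and to $0$ on $(-\infty,-1]$. We define $(\phi_0^*,\phi_1^*)$ as the Cauchy data at $t=t_0$ of
\[
\chi\Big(\frac{r-r_0}\delta\Big)\Big(\frac Rr\Big)^d\Phi_a+\Big(1-\chi\Big(\frac{r-r_0}\delta\Big)\Big)c_p(t_*-t)^{-\alpha}.
\]
At the end we translate $t_0$ to $0$ and rescale by $\delta$, which gives the normalisation in Theorem~\ref{thm:precise}.

We treat two weights at once:
\begin{itemize}
\item[(A)] $\varpi(u)=e^u$, for any $n,p$;
\item[(B)] $\varpi(u)=e^u+e^{(u+u_\infty)/2}$, where $\V(\infty)e^{(p-1)u_\infty}=z_*$, for $m>1$ and $p$ odd.
\end{itemize}
In both cases $\frac12\le\varpi'/\varpi\le1$. With $K=2k+n+3$, we consider smooth data at $t=t_0$ such that
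\begin{equation}\label{eq:hyp2}
|(\phi_0-\phi_0^*,\phi_1-\phi_1^*)|_K\le\varepsilon\,\phi_0^*\,\varpi(u)e^{-u}.
\end{equation}
The parameters are chosen in this order: $\delta$; a scale $\lambda_0\ll\delta$, with $z_1=z_*(1-(p-1)\lambda_0/2)$; and finally $R\ge R_0$ and $\varepsilon$. Constants may depend on $\delta$ and $\lambda_0$, but not on $R$ or $\varepsilon$.

Apply \eqref{eq:zoom} with $\V_1=v_0$ and $\lambda=\kappa=\delta$, and note that $\V(v)\to v$ as $R\to\infty$. For $\delta$ small, $R$ large and $\varepsilon$ small, the data on each ball $\BB_{6\delta}(x)$ with $|x|\le r_0+10\delta$ are then, after rescaling by $\delta$, as close as we wish to those of the model in $C^{k_0}$. Theorem~\ref{thm:KL}(b) gives:
\begin{equation}\label{eq:inner}
\text{for }|x|\le r_0+10\delta,\ (f(x),x)\text{ is an ODE point and }|f(x)-t_*|\le\delta .
\end{equation}

\subsection{Estimates in the exterior region}

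Let
\[
\E=\{t\ge t_0,\ u\le u_0-\delta/2,\ z\le z_1\}.
\]
This set contains the past, down to $t_0$, of each of its points, and its initial slice is $\{r\ge r_0\}$. In $\E$ we have $v\ge v_0/2$, $r\asymp R+v$ and $\V\varpi^{p-1}\le C$. Write $h=\Phi-\Phi_a$ and $\varepsilon_R=\varepsilon+R^{-1/2}$.

\begin{lemma}\label{lem:ext}
If $\varepsilon_R$ is small, the solution exists in $\E$. On $\E\cap\{z\ge z_*/2\}$ it satisfies
\begin{equation}\label{eq:ext}
|\partial_u^i(v\partial_v)^jO^\beta h|\le C\varepsilon_Re^u,\qquad i+j+|\beta|\le k+1 .
\end{equation}
In case (A), suppose that two such data differ by at most $\varepsilon'\phi_0^*$ in $|\cdot|_K$. Then the difference of the solutions obeys \eqref{eq:ext} with $\varepsilon'$ in place of $\varepsilon_R$.
\end{lemma}

\begin{proof}
Put $A=v^{-3/2}+\V'(v)\varpi(u)^{p-1}$. This function is increasing in $u$. Its integral in $v$ along any outgoing ray in $\E$ is bounded. Also $A\le C/v$, because $v\V'\le\V$. By \eqref{eq:polar},
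\begin{gather*}
\partial_u\partial_vh-r^{-2}\Delta_\omega h=G:=-d(d-1)r^{-2}h+(R/r)^m\big((\Phi_a+h)^p-\Phi_a^p\big)+E,\\
E=-d(d-1)r^{-2}\Phi_a+\big((R/r)^m-\V'\big)\Phi_a^p .
\end{gather*}
We have $\Phi_a\ge e^u$ and $|\partial_u^i(v\partial_v)^j\Phi_a|\le Ce^u$. Moreover $r^{-2}\le CR^{-1/2}v^{-3/2}$ and
\[
|(R/r)^m-\V'|\le C\V'(1+|u|)/(R+v).
\]
If $|u|\le(R+v)^{1/2}$, the last expression is at most $CR^{-1/2}\V'$. Otherwise $u<-(R+v)^{1/2}$, and the factor $e^{(p-1)u}$ is smaller than any power of $(R+v)^{-1}$. The same bounds hold after differentiation, so
\[
|\partial_u^i(v\partial_v)^jE|\le CR^{-1/2}A\varpi .
\]
By \eqref{eq:hyp2} and the equation, all derivatives $\partial_u^i\partial_v^jO^\beta h$ of total order at most $K$ are $O(\varepsilon_R\varpi)$ at $t=t_0$.

\emph{Step 1 (Angular derivatives).} Let $\|\cdot\|$ be the norm of $H^{K-1}(\mathbb S^{n-1})$. Make the bootstrap assumption $\|h\|\le\varepsilon_R^{1/2}\varpi$. In case (A) this keeps $\Phi\ge\Phi_a/2$, and in case (B) the nonlinearity is a polynomial. In both cases,
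\[
\|G\|\le CA\big(\|h\|+R^{-1/2}\varpi\big).
\]
Commute with rotations and multiply by $2e^{-u/2}\partial_uh$. Up to a divergence on the sphere, the left side of the equation becomes
\[
\partial_v\big(e^{-u/2}h_u^2\big)+\partial_u\big(e^{-u/2}r^{-2}|\nabla_\omega h|^2\big)+e^{-u/2}\big(\tfrac12r^{-2}-2r^{-3}\big)|\nabla_\omega h|^2 .
\]
The last term is nonnegative. Fix $u_1$, and set
\[
N(v)^2=\int_{t_0-v}^{u_1}e^{-u/2}\|h_u(u,v)\|^2\,du,\qquad D=\varepsilon_Re^{-u_1/4}\varpi(u_1).
\]
Integrating $\partial_u(e^{-u/2}\|h\|^2)$ gives the Hardy inequality
\[
e^{-u_1/2}\|h(u_1,v)\|^2+\int_{t_0-v}^{u_1}e^{-u/2}\|h\|^2\,du\le C\big(N(v)+D\big)^2 .
\]
Integrating the energy identity over the past of $(u_1,v)$ therefore gives
\[
N(v)^2\le CD^2+C\int_{t_0-u_1}^vA(u_1,v')\big(N(v')+D\big)^2\,dv' .
\]
By Gr\"onwall's inequality $N\le CD$, and hence $\|h\|\le C\varepsilon_R\varpi$. This closes the bootstrap and proves existence in $\E$.

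\emph{Step 2 (Null derivatives).} Let $\Xi=v^{-1}+e^{-(t-t_0)/(2K)}$. We claim that
\begin{equation}\label{eq:transport}
|\partial_u^i\partial_v^jO^\beta h|\le C\varepsilon_R\varpi\,\Xi^j,\qquad2(i+j)+|\beta|\le K-n-1 .
\end{equation}
For $i=j=0$ this follows from Step 1 and Sobolev embedding. Assume it for $i+j<l$. The equation and the Leibniz rule give
\[
|\partial_u^i\partial_v^jO^\beta(\partial_u\partial_vh)|\le C\varepsilon_RA\varpi\,\Xi^j,\qquad i+j=l-1,\quad2l+|\beta|\le K-n-1 .
\]
Since $A\le C\Xi$, this proves \eqref{eq:transport} for the mixed derivatives of order $l$. For $\partial_u^l$, integrate in $v$ from $t=t_0$ and use $\int A\,dv\le C$.

For $\partial_v^l$, integrate in $u$ from $t=t_0$. The initial value is at most $C\varepsilon_R\varpi(u)e^{-(t-t_0)/2}\le C\varepsilon_R\varpi\,\Xi^l$. Along the ray, for $u'\le u$, we have $(\varpi\,\Xi^l)(u')\le e^{-(u-u')/4}(\varpi\,\Xi^l)(u)$, so the integral obeys the same bound. This proves \eqref{eq:transport}.

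Where $z\ge z_*/2$ we have $\varpi\le Ce^u$ and $u\ge-C\log(2+v)$. Then $t\ge v-C\log(2+v)$, so $\Xi\le C/v$, and \eqref{eq:ext} follows. The difference of two solutions satisfies an equation of the same form with $E=0$, whose coefficients are controlled by the bounds just proved. The same two steps give the last statement.
\end{proof}

\subsection{Entering the null frames}

\begin{lemma}\label{lem:entry}
Let $v_1\ge v_0+4\delta$ and $\omega_1\in\mathbb S^{n-1}$, and define $u_1$ by $\V(v_1)e^{(p-1)u_1}=z_*$. There is a frame in which the hypothesis of Proposition~\ref{prop:uniform} holds, and in which $\{V=0,y=0\}$ is the null line containing the incoming ray $\{v=v_1,\omega=\omega_1\}$. On this ray, $u=u_1-\lambda_0s$.
\end{lemma}

\begin{proof}
\emph{Step 1 (The frame).} Rotate so that $\omega_1=e_1$, and write $x=(x^1,x')$. On $\{t+R+x^1>0\}$ use the plane wave (Rosen) coordinates
\[
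\rho=\frac{t+R+x^1}2,\qquad\sy=\frac{x'}\rho,\qquad\su=\frac{(t+R)^2-r^2}{4\rho}.
\]
In these coordinates,
\[
\eta=-4\,d\su\,d\rho+\rho^2|d\sy|^2,\qquad\partial_t^2-\Delta=\rho^{-d}\partial_\su\partial_\rho\,\rho^d-\rho^{-2}\Delta_\sy .
\]
With $\V_1=\V(v_1)$ and $\kappa=(p-1)\V_1\lambda_0$, define $(s,V,y)$ by
\[
\su=u_1-\lambda_0s,\qquad\V(\rho-R)=\V_1-\kappa V,\qquad\sy=\ell y .
\]
Here $a=(\V(\infty)-\V_1)/\kappa$. Since $d=m\alpha/2$, we obtain \eqref{eq:frame} with
\[
\Lambda=\lambda_0\kappa(\rho/R)^m,\qquad b=\Lambda\ell^{-2}\rho^{-2}.
\]

Let $B(\tau)=\int_{I\cap[-\tau,\tau]}b$. If $m\le2$, then $b$ is nondecreasing in $V$. If $m>2$, then $b$ is a multiple of $(V+a)^{\theta-1}$, so $B(\tau)$ is comparable to a multiple of $\tau(\tau+a)^{\theta-1}$. In both cases $B(\tau)\le C_0(\tau/4)^\theta B(4)$ with $C_0=C_0(m)$. Let $(\rho_-,\rho_+)$ be the range of $\rho$ on $I$, and choose
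\[
\ell^2=C_0\lambda_0\int_{\rho_-}^{\rho_+}\rho^{-2}\,d\rho .
\]
Then $B(4)=1/C_0$, so \eqref{eq:adm} holds.

\emph{Step 2 (Comparison of coordinates).} On $Q$ we have $\V_1/2\le\V(\rho-R)\le3\V_1/2$. Hence $\rho_--R\ge\V_1/2\ge c$ and $|\su|\le C\log\rho_-$. Also $\ell^2\le C/\rho_-$. We claim that
\begin{equation}\label{eq:ell}
\rho\ell^2/(\rho-R)\le CR^{-1/2}\quad\text{on }Q .
\end{equation}
Where $\rho-R\ge\sqrt R$, this follows from $\ell^2\le C/R$. If $\rho-R<\sqrt R$ somewhere on $Q$, then $\rho_+-R\le C\sqrt R$. In that case $\ell^2\le CR^{-3/2}$, and \eqref{eq:ell} follows again.

The quantities $(t+R)/\rho$ and $x/\rho$ are polynomials in $\su/\rho$ and $\sy$. On $\sy=0$ we have $R+v=\rho$. So for a function $H$ that is smooth near the origin,
\[
R+v=\rho\big(1+|\sy|^2H(\su/\rho,\sy)\big),\qquad u=\su\,\rho/(R+v).
\]
Together with the preceding bounds, this shows that the four functions
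\[
u-\su,\qquad\log\frac v{\rho-R},\qquad\log\frac r\rho,\qquad\omega-e_1
\]
are $O(R^{-1/2})$ in $C^{k+1}_{s,y}$, uniformly over all slices of $Q$ and all $v_1$. The function $\log\V$ has bounded derivatives in $\log v$. Hence the same estimate holds for $\log\V(v)-\log(\V_1-\kappa V)$.

\emph{Step 3 (Smallness).} By Step 2, on $Q$ we have
\[
z/z_*=1-(p-1)\lambda_0T+O(\lambda_0^2)+O(R^{-1/2}).
\]
Thus $z_*/2<z<z_1$. Since $\V(v)\le v$, we also have $t\ge t_*+(p-1)^{-1}\log(z/z_*)>t_0$. For large $R$, the condition $v_1\ge v_0+4\delta$ gives $u_1\le u_0-2\delta$, so $u<u_0-\delta/2$ on $Q$. Therefore $Q$ lies in the interior of $\E$.

On $Q$,
\[
w=(\lambda_0\kappa)^{\alpha/2}(\rho/r)^d(\Phi_a+h),\qquad(\lambda_0\kappa)^{\alpha/2}e^u\le C .
\]
By \eqref{eq:zoom}, \eqref{eq:ext} and Step 2,
\[
\|w-w_*\|_{k,Q}\le C'\sup_V\|w-w_*\|_{C^{k+1}_{s,y}(Q_V)}\le o_{\lambda_0\to0}(1)+C\varepsilon_R ,
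\]
where $C'$ and the first term on the right are independent of $R$ and $v_1$. Choosing $\lambda_0$ small, and then $R$ large and $\varepsilon$ small, makes this at most $\epsilon_1$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:precise}]
By \eqref{eq:inner}, $f$ is finite, and the graph over $\{r\le r_0+10\delta\}$ consists of ODE points. Let $P=(f(x),x)$ with $|x|>r_0+10\delta$. The function $r\mapsto f(r\omega)+r$ is nondecreasing, so \eqref{eq:inner} gives $v_1:=v(P)\ge v_0+4\delta$. By Lemma~\ref{lem:entry} and Proposition~\ref{prop:uniform}, the incoming radial null line through $P$ contains an ODE point $P'$.

Suppose that $P\ne P'$. Both points lie on a $1$-Lipschitz graph, so the null segment between them lies on it too. This is impossible, because the graph is spacelike near $P'$. Hence $P$ is an ODE point. It follows that $f$ is smooth with $|\nabla f|<1$, and the data have global ODE blow-up. This conclusion holds for both weights (A) and (B).

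Now take case (A), in which \eqref{eq:hyp2} is \eqref{eq:hyp}. We have $|u(P)-u_1|\le2\lambda_0$, and $|x|/v_1\to1$ as $|x|\to\infty$. Therefore
\[
f(x)-|x|=2u(P)-R=-\alpha\log\V(|x|)+O(1).
\]
After the rescaling by $\delta$, this is \eqref{eq:asymp} with $c_1=\alpha/\delta$. The rescaled reference data equal $(c_p,\alpha c_p)$ for $r\le r_0/\delta-1$, and $R\ge R_0$ is arbitrary. Their exponential decay is clear from the formula for $\Phi_a$.

Finally, consider two data differing by $\epsilon'\phi_0^*$. Over $\{r\le r_0+10\delta\}$, Theorem~\ref{thm:KL}(b) gives $|f-\tilde f|\le C\epsilon'$. Elsewhere, Lemma~\ref{lem:ext} gives $\|w-\tilde w\|_{k,Q}\le C\epsilon'$ in each frame of Lemma~\ref{lem:entry}. By Proposition~\ref{prop:uniform}, the two graphs meet each of these rays at points within $C(\epsilon')^c$ of each other. Both graphs are $1$-Lipschitz, so $|f-\tilde f|\le C(\epsilon')^c$ everywhere.
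\end{proof}

\section{Scattering data and compactly supported data}\label{sec:further}

\begin{proof}[Proof of Corollary~\ref{cor:scat}]
Enlarge $L$ so that $f_0,\psi_0$ are supported in $\BB_L$. Theorem~\ref{thm:KL}(a) gives a solution with these scattering data near the graph of $f_0$ over $\BB_{L+5}$. By uniqueness, it equals $\phi_{\mathrm{model}}$ near the part of the graph over $\{L+1\le r\le L+4\}$.

For small $\tau>0$, consider the Cauchy hypersurface $\{t=f_0(x)-\tau\}$. On its part $r\le L+4$, take the data induced by this solution. On its part $r\ge L+1$, take the reference data of Theorem~\ref{thm:precise}, rescaled by $\tau$ and chosen to equal the data of $\phi_{\mathrm{model}}$ at $t=-\tau$ on $\BB_{L+5}$. The two choices agree on the overlap. By finite speed of propagation, the development is the first solution over $\{r\le L+3\}$ and the second over $\{r\ge L+2\}$.
\end{proof}

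\begin{proof}[Proof of Theorem~\ref{thm:compact}]
(a) Use the weight (B) in Section~\ref{sec:global}. For large $r$, the right side of \eqref{eq:hyp2} is at least a multiple of $r^{-d}e^{-r/4}$, whereas $|(\phi_0^*,\phi_1^*)|_K=O(e^{-r/2})$. Cutting off the reference data at a large radius therefore gives compactly supported data that satisfy \eqref{eq:hyp2} with $\varepsilon/2$. Then \eqref{eq:hyp2} holds on a neighbourhood of these data in $C_c^\infty\times C_c^\infty$.

(b) Let $(\phi_0,\phi_1)\in\mathcal G$. The sign of the blow-up is constant on the connected graph of $f$, and we may assume that it is positive. Choose $R>f(0)+3$ large, with the data supported in $\BB_{R-2}$. Let $g\ge0$ be a nonzero smooth radial function supported in $\{R<r<R+1\}$. We show that $(\phi_0,\phi_1-\varepsilon g)\notin\mathcal G$ for every $\varepsilon>0$.

Suppose otherwise, and let $\phi$ be the new solution. Its blow-up above $x=0$ is unchanged, so $\phi\to+\infty$ at every point of its blow-up surface. In $\{u<1\}$, the solution depends only on the data $(0,-\varepsilon g)$. By uniqueness, both the solution and its domain are radial there. The function $\Phi=-(r/R)^d\phi$ solves \eqref{eq:polar} and vanishes for $u\le-1/2$.

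We use the classical positivity of radial waves near the light cone, as in \cite{Ram}. Let $\iint$ denote integration in $du\,dv$ over the past triangle of a point, intersected with $\{u\ge-1/2\}$. Consider first the equation with nonlinearity $|\Phi|^p$:
\[
\Phi+\mathcal I\Phi=H:=\Phi_{\mathrm{free}}+\iint(R/r)^m|\Phi|^p,\qquad\mathcal I\Phi=\iint d(d-1)r^{-2}\Phi .
\]
Here $\Phi_{\mathrm{free}}$ is the free one-dimensional wave with the same data. The function $H$ is nonnegative and nondecreasing in $u$ and in $v$. For $R$ large we have $\iint|d(d-1)|r^{-2}\le1/3$, so $|\mathcal I^jH|\le3^{-j}H$. The Neumann series gives $\Phi\ge H/2\ge0$. This solution therefore also solves \eqref{eq:polar}, and by uniqueness it is our $\Phi$.

Thus $\phi\le0$ in $\{u<1\}$. The blow-up surface cannot meet this region, so $\Phi$ is defined on all of it. For $0\le u\le1/2$ and $v\ge1/2$, the free wave is a positive constant $2c$, and $(R/r)^m\ge\V'(v)$. Because $m\le1$, the variable $V=\V(v)-\V(1/2)$ ranges over $[0,\infty)$, and
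\[
\Phi(u,V)\ge c+\frac12\int_0^u\!\!\int_0^V\Phi^p .
\]
On $[0,1/2]\times[0,N]$, consider
\[
\underline\Phi=c_p(N/4)^{-\alpha/2}(2-2u-V/N)^{-\alpha}.
\]
It solves $\partial_u\partial_V\underline\Phi=\frac12\underline\Phi^p$, and for large $N$ it is less than $c/2$ on both axes. Hence $\underline\Phi<c+\frac12\int_0^u\int_0^V\underline\Phi^p$, and comparison gives $\Phi\ge\underline\Phi$. But $\underline\Phi$ is unbounded at $(1/2,N)$, which is a contradiction.
\end{proof}

\end{document}
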